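\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}
\newcommand{\dbar}{\overline{\partial}}
\newenvironment{stmt}[1]{\par\vskip 0.4cm\noindent\textbf{#1}\quad}{\par\vskip 0.4cm}
\begin{document}
\title{\textbf{Limits of the ratio of maximum term to maximum modulus
and a problem of Clunie and Hayman}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum term of an entire function never exceeds its maximum modulus.
Clunie and Hayman showed in 1964 that the ratio of the two can converge to
any number in $[0,1/2]$ for a transcendental function. Whether a limit larger
than $1/2$ is possible is Problem 2.14(a) in Hayman's list.
We answer this question in the affirmative: every number in
$[0,0.5681\ldots]$ is a limit. We characterize the set of all limits in terms
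of lower limits, and we determine the possible rates of growth for each
positive limit in the above range. We also prove that the lower limit of the
ratio is always less than $0.618$, which improves the Clunie-Hayman bound
$2/\pi$ in the maximum-term problem of Erd\H{o}s.
\end{abstract}

\section{Introduction}
For an entire function $f(z)=\sum_{n=0}^{\infty}a_nz^n$, the
\textit{maximum term} and the \textit{maximum modulus} are defined by
\begin{equation}
\mu(r,f)=\max_{n\geq 0}|a_n|r^n,\qquad M(r,f)=\max_{|z|=r}|f(z)|.
\end{equation}
Cauchy's inequality gives $\mu(r,f)\leq M(r,f)$. For a nonzero polynomial the
ratio tends to $1$ as $r\to\infty$, while for $e^z$ it tends to $0$.
Let $\mathcal{L}$ be the set of numbers $C$ such that
\begin{equation}
\lim_{r\to\infty}\frac{\mu(r,f)}{M(r,f)}=C
\label{limit}
\end{equation}
for some transcendental entire function $f$.

Erd\H{o}s \cite{E57} conjectured that $\mathcal{L}=\{0\}$, and Gray and Shah
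\cite{GS} obtained partial results in this direction. Clunie and Hayman
\cite{CH} disproved the conjecture by showing that
\begin{equation}
[0,1/2]\subset\mathcal{L}.
\end{equation}
The number $1/2$ is a natural barrier. There are arbitrarily large circles on
which two terms of the series are both maximal, and on such a circle the sum
of these two terms already has maximum modulus $2\mu(r,f)$. The question
whether (\ref{limit}) can hold with $C>1/2$ is Problem 2.14(a) of Hayman's
collection \cite{HL}.

A companion problem concerns the lower limit. Put
\begin{equation}
\beta(f)=\liminf_{r\to\infty}\frac{\mu(r,f)}{M(r,f)},\qquad
B=\sup_f\beta(f),
\end{equation}
where the supremum is over all transcendental entire functions.
Erd\H{o}s \cite{E61} asked for the value of $B$; this is Problem 2.14(c) in
\cite{HL} and Problem 513 in \cite{Bloom}. It was proved in \cite{CH} that
\begin{equation}
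\frac47<B<\frac{2}{\pi}=0.6366\ldots,
\label{CHbounds}
\end{equation}
and He and Tang \cite{HT} have recently shown that $B>0.58507$.
Up to a change of scale and a rotation, both lower bounds come from partial
theta series $\sum_{n\geq0}q^{n(n-1)/2}z^n$ with $0<|q|<1$. For these series
the ratio oscillates, and so they give no element of $\mathcal{L}$.

Here we show that the limit can exceed $1/2$. With
\begin{equation}
C_0=\left(\frac{128}{207+33\sqrt{33}}\right)^{1/2}=0.5681\ldots,
\label{C0}
\end{equation}
we will prove
\begin{equation}
[0,C_0]\subset\mathcal{L}
\label{main}
\end{equation}
(Theorem 7). For each $C\in(0,C_0]$ the growth of the function can be
prescribed, subject only to the necessary condition
$\log M(r,f)/(\log r)^2\to\infty$.

The inclusion (\ref{main}) follows from a description of the whole set
$\mathcal{L}$. Let $r_1<r_2<\cdots$ be the radii at which the index of the
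maximum term of a transcendental entire function $f$ changes. We call $f$
\textit{fine} if $r_{k+1}/r_k\to1$. Then
\begin{equation}
\mathcal{L}=\bigcup_{f\ \mathrm{fine}}[0,\beta(f)]
\label{char}
\end{equation}
(Corollary 5). Indeed, a fine function can be modified on thin sectors so that
its maximum modulus rises to a prescribed multiple of the maximum term on
every large circle, while the maximum term is asymptotically unchanged
(Theorem 4).

In the opposite direction we will prove
\begin{equation}
B<0.618
\label{upper}
\end{equation}
(Theorem 10). We know of no earlier explicit improvement of the upper bound in
(\ref{CHbounds}). Altogether, $\mathcal{L}$ is an interval and
\begin{equation}
0.5681<\sup\mathcal{L}\leq B<0.618.
\end{equation}
The exact values of $\sup\mathcal{L}$ and $B$ are not determined here.
None of the proofs needs a computer.

Section 2 fixes the notation and gives two lemmas, on the decay of the
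principal terms and on polynomial approximation with the weight $\mu$.
Section 3 establishes (\ref{char}) and (\ref{main}), and Section 4 treats the
upper bound (\ref{upper}). Three longer proofs are collected in Section 5.
The constant $C_0$ is computed in Appendix A.

\section{Preliminaries}
\subsection{Central index and principal terms}
Let $f$ be a transcendental entire function, and write $\mu(r)=\mu(r,f)$.
The \textit{central index} $\nu(r)$, $r>0$, is the largest $n$ with
$|a_n|r^n=\mu(r)$. It is an unbounded nondecreasing step function, and
\begin{equation}
\log\frac{\mu(r')}{\mu(r)}=\int_r^{r'}\nu(t)\frac{dt}{t},\qquad r,r'>0.
\label{mu}
\end{equation}
Let $\nu_0<\nu_1<\cdots$ be its values, so that $\nu(r)=\nu_k$ for
$r_k\leq r<r_{k+1}$, where $r_0=0$ and $r_k\to\infty$. We define the
\textit{principal terms} and the \textit{jumps} by
\begin{equation}
T_k(z)=a_{\nu_k}z^{\nu_k}\quad(k\geq0),\qquad
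d_k=\nu_k-\nu_{k-1}\quad(k\geq1).
\end{equation}
Then $|T_k(z)|=\mu(|z|)$ for $r_k\leq|z|\leq r_{k+1}$, and
\begin{equation}
\left|\frac{T_k(z)}{T_{k-1}(z)}\right|=\left(\frac{|z|}{r_k}\right)^{d_k}.
\label{ratio}
\end{equation}
Parseval's identity gives
\begin{equation}
\sum_{k=0}^{\infty}|T_k(r)|^2\leq M(r,f)^2.
\label{Parseval}
\end{equation}
The function $M(r,f)/\mu(r)$ is continuous and tends to $1$ as $r\to0$.
Hence, if $\beta(f)>0$, then
\begin{equation}
K=\sup_{r>0}\frac{M(r,f)}{\mu(r)}<\infty.
\label{K}
\end{equation}

\begin{stmt}{Lemma 1}
Let $\beta(f)>0$, and let $N\geq4K^2$ be an integer. Then, for all $k,l\geq0$,
\begin{equation}
|T_k(z)|\leq2^{-\lfloor|k-l|/N\rfloor}\mu(|z|),\qquad
r_l\leq|z|\leq r_{l+1}.
\end{equation}
\end{stmt}
\noindent\textit{Proof.}
Let $r>0$ lie in $[r_l,r_{l+1}]$. By (\ref{ratio}), $|T_k(r)|$ is
nondecreasing in $k$ for $k\leq l$ and nonincreasing for $k\geq l$.
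So (\ref{Parseval}) gives $N|T_{l\pm N}(r)|^2\leq K^2|T_l(r)|^2$, where terms
of negative index are zero. Since a quotient of two principal terms is a
monomial, we obtain, for every $l$,
\begin{equation}
|T_{l+N}(r)|\leq\tfrac12|T_l(r)|\quad(r\leq r_{l+1}),\qquad
|T_{l-N}(r)|\leq\tfrac12|T_l(r)|\quad(r\geq r_l).
\end{equation}
Apply the first inequality with the indices $l,l+N,\ldots$ and the second with
$l,l-N,\ldots$. Monotonicity covers the intermediate indices. \qed

\subsection{Polynomial approximation with the weight $\mu$}
We write $\dbar=\partial/\partial\bar z$. In the coordinates $z=e^{x+i\theta}$
we have
\begin{equation}
\bar z\,\dbar=\tfrac12(\partial_x+i\partial_\theta).
\label{polar}
\end{equation}

\begin{stmt}{Lemma 2}
Let $f$ be fine and $\varepsilon>0$. Then there is $R>0$ with the following
property. If $G$ is a smooth function on $\mathbb{C}$ with compact support in
$\{|z|\geq R\}$, and $|z\,\dbar G(z)|\leq\mu(|z|)$ for all $z$, then there is a
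polynomial $P$ such that
\begin{equation}
|G(z)-P(z)|\leq\varepsilon\mu(|z|),\qquad z\in\mathbb{C}.
\end{equation}
\end{stmt}
\noindent
We prove this in Section 5.1, using a one-variable case of the weighted
integral formulas of Berndtsson and Andersson \cite{BA}. Correcting a smooth
model by solving a $\dbar$-equation is a standard method. It was applied to
another question of Erd\H{o}s on the maximum modulus by Gl\"ucksam and
Pardo-Sim\'on \cite{GP}.

\section{Main theorems}
\subsection{Characterization of the limits}
We begin with a necessary condition. Obstructions of this kind go back to Gray
and Shah \cite{GS}, and the proof is included for completeness.

\begin{stmt}{Proposition 3}
If a transcendental entire function $f$ satisfies (\ref{limit}) with $C>0$,
then $f$ is fine and $\log M(r,f)/(\log r)^2\to\infty$.
\end{stmt}
\noindent\textit{Proof.}
Taking $r=r_k$ in (\ref{Parseval}) shows that $C\leq1/\sqrt2$. Suppose that
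$r_{k+1}/r_k\geq e^{2\delta}$ for some $\delta>0$ and infinitely many $k$.
For these $k$, let $z_k$ be a point of the circle $|z|=\sqrt{r_kr_{k+1}}$ at
which $|f|$ is maximal, and put
\begin{equation}
g_k(s)=\frac{f(z_ke^s)}{T_k(z_ke^s)},\qquad|\mathrm{Re}\,s|<\delta.
\end{equation}
Then $\sup|g_k|\to1/C$ and $|g_k(0)|\to1/C$. By Montel's theorem and the
maximum principle, a subsequence converges locally uniformly to a constant of
modulus $1/C>1$. But the mean of $g_k$ over the segment $[0,2\pi i]$ is $1$.
This contradiction shows that $f$ is fine.

It follows that $\log r_{k+1}=o(k)$. Since $\nu_k\geq k$, we have
$\nu(r)/\log r\to\infty$, and (\ref{mu}) gives the assertion on growth. \qed

\vskip 0.4cm
The next theorem turns a bound on the lower limit of a fine function into a
limit.

\begin{stmt}{Theorem 4}
Let $f$ be fine and $0<C\leq\beta(f)$. Then there is a transcendental entire
function $F$ such that
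\begin{equation}
\mu(r,F)\sim\mu(r,f),\qquad M(r,F)\sim C^{-1}\mu(r,f),\qquad
\mbox{as $r\to\infty$}.
\label{thm4}
\end{equation}
\end{stmt}
\noindent\textit{Proof.}
Put $A=1/C$ and $\mu(r)=\mu(r,f)$. For integers $m\geq1$ and $0\leq j<m$,
consider the entire functions
\begin{equation}
f_{m,j}(z)=\sum_{k\equiv j\ (\mathrm{mod}\ m)}T_k(z).
\end{equation}
With $N$ as in Lemma 1, let
$\sigma_m=2\sum_{n\geq m/2}2^{-\lfloor n/N\rfloor}$, which tends to $0$.
Suppose that $r_l\leq|z|\leq r_{l+1}$. A residue class modulo $m$ contains at
most one $k$ with $|k-l|<m/2$. Hence Lemma 1 gives
\begin{align}
|f_{m,j}(z)|&\leq(1+\sigma_m)\mu(|z|)\qquad\mbox{for every $j$},
\label{fup}\\
|f_{m,j}(z)|&\geq(1-\sigma_m)\mu(|z|)\qquad
\mbox{if $j\equiv l\ (\mathrm{mod}\ m)$}.
\label{flow}
\end{align}

We give each $f_{m,j}$ its own sector. Choose smooth functions
$\chi_{m,j}:\mathbb{R}/2\pi\mathbb{Z}\to[0,1]$, with disjoint supports for
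distinct pairs $(m,j)$, and points $\theta_{m,j}$ with
$\chi_{m,j}(\theta_{m,j})=1$. With $K$ as in (\ref{K}), put
\begin{equation}
K_m=\Big(1+\max_j\|\chi_{m,j}'\|_\infty\Big)\big(A(1+\sigma_m)+K\big).
\end{equation}
Next choose real numbers $X_m$ such that $X_{m+1}\geq X_m+2$ and $e^{X_m}$ is
at least the radius given by Lemma 2 for $\varepsilon=2^{-m}/K_m$. Let
$\psi_m:\mathbb{R}\to[0,1]$ be smooth, supported in $[X_m,X_{m+1}+2]$ and equal
to $1$ on $[X_m+1,X_{m+1}+1]$, with $|\psi_m'|\leq2$. For $z=e^{x+i\theta}$
define
\begin{equation}
G_m(z)=\psi_m(x)\sum_{j=0}^{m-1}\chi_{m,j}(\theta)
\big(Af_{m,j}(z)-f(z)\big),\qquad
G=f+\sum_{m=1}^{\infty}G_m,
\end{equation}
with $G_m(0)=0$. The last sum is locally finite.

Consider a circle $|z|=r$ with $X_m+1\leq\log r\leq X_{m+1}+1$. At each of its
points, $G(z)$ is a convex combination of $f(z)$ and a single $Af_{m',j}(z)$
with $m'\geq m-1$. By (\ref{fup}) and the assumption $C\leq\beta(f)$, it
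follows that $|G(z)|\leq(A+o(1))\mu(r)$. Moreover $G=Af_{m,j}$ at the point
$re^{i\theta_{m,j}}$, and (\ref{flow}) applies to one of these $m$ points.
Thus
\begin{equation}
\max_{|z|=r}|G(z)|=(A+o(1))\mu(r).
\label{Gmax}
\end{equation}
On the same circle, $G=f$ unless $\theta$ lies in the support of some
$\chi_{m',j}$ with $m'\geq m-1$. The supports are disjoint, so the measure of
this set of $\theta$ tends to $0$ as $m\to\infty$. Since $G-f=O(\mu)$, we get
\begin{equation}
\int_0^{2\pi}|G(re^{i\theta})-f(re^{i\theta})|\,d\theta=o(\mu(r)).
\label{Gmean}
\end{equation}

We now replace $G$ by an entire function. The functions $f$ and $f_{m,j}$ are
holomorphic, so $\dbar$ acts only on the cutoffs in $G_m$. By (\ref{polar}),
(\ref{K}) and (\ref{fup}), we have $|z\,\dbar G_m(z)|\leq K_m\mu(|z|)$.
Lemma 2, applied to $G_m/K_m$, gives polynomials $P_m$ with
\begin{equation}
|P_m(z)-G_m(z)|\leq2^{-m}\mu(|z|),\qquad z\in\mathbb{C}.
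\label{Pm}
\end{equation}
On a fixed disc, $G_m$ vanishes for all large $m$. Hence
\begin{equation}
F=f+\sum_{m=1}^{\infty}P_m
\end{equation}
converges locally uniformly and is entire. For each fixed $m$ we have
$P_m(z)-G_m(z)=o(\mu(|z|))$ as $z\to\infty$, because $G_m$ has compact support
and $\mu(r)$ grows faster than any power of $r$. Together with the summable
bound (\ref{Pm}), this gives
\begin{equation}
F(z)-G(z)=o(\mu(|z|)),\qquad\mbox{as $z\to\infty$}.
\label{FG}
\end{equation}
The second relation in (\ref{thm4}) follows from (\ref{Gmax}) and (\ref{FG}).
Writing $F(z)=\sum b_nz^n$, we obtain from (\ref{Gmean}) and (\ref{FG}) that
\begin{equation}
\sup_{n\geq0}|b_n-a_n|r^n\leq\frac1{2\pi}\int_0^{2\pi}
|F(re^{i\theta})-f(re^{i\theta})|\,d\theta=o(\mu(r)).
\end{equation}
This proves the first relation, which also shows that $F$ is not a
polynomial. \qed

\vskip 0.4cm
Fine functions exist, $e^z$ being one, and $0\in\mathcal{L}$. So Proposition 3
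and Theorem 4 have the following consequence.

\begin{stmt}{Corollary 5}
The equality (\ref{char}) holds. In particular, $\mathcal{L}$ is an interval,
and $\sup\mathcal{L}$ is the supremum of $\beta(f)$ over fine functions $f$.
\end{stmt}

\subsection{Limits larger than one half}
It remains to find a fine function with $\beta(f)>1/2$. The partial theta
series of \cite{CH,HT} have $r_{k+1}/r_k=1/|q|$ and are not fine. We use
instead a chain of rescaled copies of the trinomial
\begin{equation}
p(\zeta)=1+\kappa\zeta-\zeta^2,\qquad
\kappa=\left(\frac{1+\sqrt{33}}{2}\right)^{1/2}.
\label{p}
\end{equation}
When two terms of $p$ are maximal, the third partly cancels their sum.
The computation in Appendix A gives
\begin{equation}
\min_{\rho>0}\frac{\mu(\rho,p)}{M(\rho,p)}
=\frac{\mu(1/\kappa,p)}{M(1/\kappa,p)}=C_0.
\label{block}
\end{equation}

\begin{stmt}{Proposition 6}
Let $\Phi:\mathbb{R}\to\mathbb{R}$ be convex, with $\Phi(x)/x^2\to\infty$ as
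$x\to\infty$. Then there is a fine function $f$ such that $\beta(f)=C_0$ and
$\log\mu(e^x,f)\sim\Phi(x)$ as $x\to\infty$.
\end{stmt}
\noindent
The construction is carried out in Section 5.2. We can now answer the question
of Clunie and Hayman.

\begin{stmt}{Theorem 7}
Let $0<C\leq C_0$, and let $\Phi:\mathbb{R}\to\mathbb{R}$ be convex.
A transcendental entire function $F$ satisfying
\begin{equation}
\frac{\mu(r,F)}{M(r,F)}\to C,\qquad\log M(r,F)\sim\Phi(\log r),\qquad
\mbox{as $r\to\infty$},
\end{equation}
exists if and only if $\Phi(x)/x^2\to\infty$ as $x\to\infty$.
In particular, (\ref{main}) holds.
\end{stmt}
\noindent\textit{Proof.}
The condition is necessary by Proposition 3. If it holds, apply Theorem 4 to
the function $f$ of Proposition 6. The resulting $F$ has the limit $C$, and
$\log M(r,F)=\log\mu(r,f)+O(1)$. \qed

\vskip 0.4cm
Thus limits larger than $1/2$ occur for functions of every order, including
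zero and infinity.

\section{Upper bound in the problem of Erd\H{o}s}
\subsection{A four-point inequality}
If two consecutive Fourier coefficients of a function have modulus $1$, then
its supremum norm is at least $\pi/2$. This accounts for the constant in
(\ref{CHbounds}). One can do better when the distant coefficients are small.
The following lemma is a quadrature argument of a classical kind; compare the
coefficient inequalities of van der Corput and Visser \cite{CV}.

\begin{stmt}{Lemma 8}
Let $g(\theta)=\sum_{m\in\mathbb{Z}}c_me^{im\theta}$ converge absolutely, and
let $|c_0|=|c_1|=1$. Then
\begin{equation}
\|g\|_\infty\geq\omega\Big(2-\sum_{m\geq5}|c_m|-\sum_{m\leq-4}|c_m|\Big),
\qquad
\omega=\frac{5/4}{\cos\frac{\pi}{10}+\cos\frac{3\pi}{10}}>0.8122.
\end{equation}
\end{stmt}
\noindent\textit{Proof.}
After translating $\theta$ and multiplying $g$ by a unimodular constant, we may
assume that $c_0=c_1=1$. Put $a=\cos(\pi/10)$ and $b=\cos(3\pi/10)$, so that
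$a^2+b^2=5/4$. Let $\lambda$ be the probability measure with mass $a/(2a+2b)$
at each of $\pm\pi/10$ and mass $b/(2a+2b)$ at each of $\pm3\pi/10$. Then
\begin{equation}
\omega_n=\int e^{inx}\,d\lambda(x)
=\frac{a\cos(n\pi/10)+b\cos(3n\pi/10)}{a+b}.
\end{equation}
We have $\omega_1=\omega$, $\omega_3=\omega_5=0$, $\omega_{-n}=\omega_n$ and
$\omega_{n+10}=-\omega_n$. Hence $|\omega_{2m-1}|$ equals $\omega$ if
$m\equiv0,1\pmod 5$, and it vanishes otherwise. The lemma follows from
\begin{equation}
\|g\|_\infty\geq\left|\int e^{-ix}g(2x)\,d\lambda(x)\right|
=\Big|\sum_{m\in\mathbb{Z}}c_m\omega_{2m-1}\Big|.\quad\qed
\end{equation}

\subsection{Choice of a circle}
Let $f$ be a transcendental entire function, and put $a_n=0$ for $n<0$.
For $k\geq1$ define
\begin{equation}
c^{(k)}_m=\frac{a_nr_k^n}{\mu(r_k)},\qquad\mbox{where $n=\nu_{k-1}+md_k$,
$m\in\mathbb{Z}$}.
\end{equation}
Then $|c^{(k)}_0|=|c^{(k)}_1|=1$. Averaging $z^{-\nu_{k-1}}f(z)$ over the
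rotations by $d_k$-th roots of unity gives
\begin{equation}
\Big|\sum_{m\in\mathbb{Z}}c^{(k)}_me^{im\theta}\Big|
\leq\frac{M(r_k,f)}{\mu(r_k)},\qquad\theta\in\mathbb{R}.
\label{proj}
\end{equation}
To make the distant coefficients small, we choose $k$ so that $d_k$ is almost
the largest of the nearby jumps.

\begin{stmt}{Lemma 9}
Suppose that $M(r,f)^2\leq2.62\,\mu(r)^2$ for all large $r$. Then there are
arbitrarily large $k$ such that
\begin{equation}
\sum_{m\geq5}|c^{(k)}_m|<0.0036,\qquad
\sum_{m\leq-4}|c^{(k)}_m|<0.0036.
\label{tails}
\end{equation}
\end{stmt}
\noindent
We prove this lemma in Section 5.3.

\begin{stmt}{Theorem 10}
Every transcendental entire function $f$ satisfies $\beta(f)\leq1/1.6185$.
In particular, (\ref{upper}) holds.
\end{stmt}
\noindent\textit{Proof.}
Otherwise $M(r,f)\leq1.6185\,\mu(r)$ for all large $r$. Since $1.6185^2<2.62$,
Lemma 9 applies. By (\ref{proj}) and Lemma 8, there are arbitrarily large $k$
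with
\begin{equation}
\frac{M(r_k,f)}{\mu(r_k)}\geq0.8122\times1.9928>1.6185,
\end{equation}
which is a contradiction. \qed

\section{Proofs of Lemma 2, Proposition 6 and Lemma 9}
\subsection{Proof of Lemma 2}
Let $R>er_1$ and
\begin{equation}
\delta=\sup\{\log(r_{k+1}/r_k):r_{k+1}\geq R/e\}.
\end{equation}
Since $f$ is fine, $\delta\to0$ as $R\to\infty$. We assume that
$\delta\leq1/4$. Given $G$ as in the lemma, define
\begin{equation}
P(z)=\frac1\pi\int_{\mathbb{C}}\dbar G(w)\,
\frac{1-(z/w)^{\nu(|w|)}}{z-w}\,d^2w,
\end{equation}
where $d^2w$ is area measure. The fraction is a polynomial in $z$ whose degree
is bounded on the support of $G$, so $P$ is a polynomial. By the
Cauchy-Pompeiu formula,
\begin{equation}
G(z)-P(z)=\frac1\pi\int_{\mathbb{C}}\dbar G(w)\,
\frac{(z/w)^{\nu(|w|)}}{z-w}\,d^2w.
\end{equation}
Write $|z|=e^x$ and $|w|=e^u$. By (\ref{mu}),
\begin{equation}
\mu(|w|)\left|\frac zw\right|^{\nu(|w|)}=\mu(|z|)e^{-\Delta(x,u)},\qquad
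\Delta(x,u)=\int_u^x\big(\nu(e^t)-\nu(e^u)\big)\,dt\geq0.
\end{equation}
The assumption on $\dbar G$ therefore gives
\begin{equation}
\frac{|G(z)-P(z)|}{\mu(|z|)}\leq\int_{\log R}^{\infty}e^{-\Delta(x,u)}J(x-u)\,du,
\qquad J(s)=\frac1\pi\int_0^{2\pi}\frac{dv}{|e^{s+iv}-1|}.
\label{kernel}
\end{equation}
The function $J$ is bounded for $|s|\geq1$. It is integrable on $[-1,1]$,
because $1/|\zeta|$ is locally integrable in the plane.

Let $u\geq\log R$ and $|t-u|\leq1$. At least $|t-u|/\delta-1$ of the points
$\log r_k$ lie strictly between $u$ and $t$, and each jump is at least $1$.
Hence $|\nu(e^t)-\nu(e^u)|\geq|t-u|/\delta-1$. We integrate this for
$|s|\leq1$, and use the convexity of $\Delta(\cdot,u)$ for $|s|>1$, to obtain
\begin{equation}
\Delta(u+s,u)\geq\frac{|s|\min(|s|,1)}{2\delta}-|s|,\qquad s\in\mathbb{R}.
\end{equation}
So the integral in (\ref{kernel}) is at most
\begin{equation}
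\int_{-\infty}^{\infty}
\exp\left(|s|-\frac{|s|\min(|s|,1)}{2\delta}\right)J(s)\,ds,
\end{equation}
which depends neither on $z$ nor on $G$. The integrand is bounded by the
integrable function $e^{2-|s|}J(s)$, and it tends to $0$ for $s\neq0$ as
$\delta\to0$. By dominated convergence, the integral is less than
$\varepsilon$ when $R$ is large. The case $z=0$ follows by continuity. \qed

\subsection{Proof of Proposition 6}
We obtain monomials from tangent lines of a convex function, as is usual for
entire functions of prescribed growth \cite{EK,CK}. The signs will follow the
pattern $+,+,-,-$ used in \cite{CH}.

Choose a continuous nondecreasing function $h:[0,\infty)\to(0,\infty)$ with
$h(x)\to\infty$ and $h(x)=o(\Phi(x)/x^2)$. By rounding the corners of an
inscribed polygon, choose a $C^2$ convex function $\Phi_1$ with
$|\Phi_1-\Phi|\leq1$. Then
\begin{equation}
\varphi(x)=\Phi_1(x)+\int_0^x(x-t)h(t)\,dt,\qquad x\geq0,
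\end{equation}
satisfies $\varphi\sim\Phi$ and $\varphi''\geq h$. Put
\begin{equation}
E(x,u)=\varphi(x)-\varphi(u)-\varphi'(u)(x-u).
\end{equation}
For $\delta\geq0$, both $E(u+\delta,u)$ and $E(u,u+\delta)$ are continuous in
$\delta$, vanish at $\delta=0$, and are at least $h(u)\delta^2/2$. Starting
from $\xi_0=0$, we can therefore choose $\xi_{j+1}=\xi_j+\delta_j$ with
$\delta_j>0$ so that
\begin{equation}
\min\{E(\xi_{j+1},\xi_j),E(\xi_j,\xi_{j+1})\}=L_j,\qquad
\mbox{where $L_j=\sqrt{h(\xi_j)}$}.
\label{xi}
\end{equation}
If $\xi_j$ had a finite limit, the left side would tend to $0$, whereas
$L_j\geq L_0>0$. Thus
\begin{equation}
\xi_j\to\infty,\qquad L_j\to\infty,\qquad\delta_j^2\leq2/L_j\to0.
\end{equation}

Let $n_j$ be an even integer with $|n_j-\varphi'(\xi_j)|\leq1$, and put
\begin{equation}
S_j(z)=(-1)^je^{\varphi(\xi_j)}\big(ze^{-\xi_j}\big)^{n_j},\qquad
\varepsilon_j=e^{(\delta_j-L_j)/2}.
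\end{equation}
Then $n_j\to\infty$ and $\varepsilon_j\to0$. We use only indices $j\geq j_0$,
where $j_0$ is so large that $n_j>0$ and $\kappa\varepsilon_j\leq1/2$ for all
of them. For $|z|=e^x$ with $x\geq0$,
\begin{equation}
\big|\log|S_j(z)|-\varphi(x)+E(x,\xi_j)\big|\leq|x-\xi_j|.
\label{Sj}
\end{equation}
By (\ref{xi}) and (\ref{Sj}), the quotient $|S_{j+1}/S_j|$ is at most
$\varepsilon_j^2$ on $|z|=e^{\xi_j}$ and at least $\varepsilon_j^{-2}$ on
$|z|=e^{\xi_{j+1}}$. In particular $n_{j+1}>n_j$. Since these integers are
even, there is a monomial $\zeta_j(z)$, of positive degree and with positive
coefficient, such that $S_{j+1}=-S_j\zeta_j^2$. It satisfies
\begin{equation}
|\zeta_j(z)|\leq\varepsilon_j\quad(|z|\leq e^{\xi_j}),\qquad
|\zeta_j(z)|\geq\varepsilon_j^{-1}\quad(|z|\geq e^{\xi_{j+1}}).
\label{zeta}
\end{equation}
We define
\begin{equation}
U_j=\kappa S_j\zeta_j,\qquad f=\sum_{j\geq j_0}(S_j+U_j).
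\label{series}
\end{equation}
The monomials $S_{j_0},U_{j_0},S_{j_0+1},\ldots$ have strictly increasing
degrees, and
\begin{equation}
S_j+U_j+S_{j+1}=S_j\,p(\zeta_j).
\label{three}
\end{equation}

Let $j>j_0$ and $e^{\xi_j}\leq r=|z|\leq e^{\xi_{j+1}}$. The quotients of
consecutive monomials in (\ref{series}) are $U_i/S_i=\kappa\zeta_i$ and
$S_{i+1}/U_i=-\zeta_i/\kappa$. Hence, by (\ref{zeta}), each step away from the
three terms in (\ref{three}), in either direction, multiplies the modulus by
at most $\kappa\varepsilon_i\leq1/2$. The moduli of all the other terms thus
add up to at most
\begin{equation}
2\kappa\varepsilon_{j-1}|S_j(z)|+2\kappa\varepsilon_{j+1}|S_{j+1}(z)|.
\end{equation}
Therefore $f$ is a transcendental entire function. With $\rho=\zeta_j(r)$, we
have, uniformly in the annulus as $j\to\infty$,
\begin{equation}
\mu(r,f)=|S_j(r)|\,\mu(\rho,p),\qquad
M(r,f)=|S_j(r)|\,M(\rho,p)+o(\mu(r,f)).
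\label{local}
\end{equation}
By (\ref{zeta}), $\rho$ takes the value $1/\kappa$ in each annulus.
So (\ref{block}) gives $\beta(f)=C_0$.

On $|z|=e^{\xi_j}$ the central index is $n_j$. Hence it jumps in each interval
$(e^{\xi_j},e^{\xi_{j+1}}]$, and $f$ is fine because $\delta_j\to0$.

Finally, by (\ref{local}), the quotient of $\mu(r,f)$ by
$\max(|S_j(r)|,|S_{j+1}(r)|)$ lies in $[1,\kappa]$. The function $E(x,u)$
increases as $x$ moves away from $u$, so (\ref{xi}) implies
$0\leq\min\{E(x,\xi_j),E(x,\xi_{j+1})\}\leq L_j$ for
$\xi_j\leq x\leq\xi_{j+1}$. Now (\ref{Sj}) gives
\begin{equation}
\log\mu(e^x,f)=\varphi(x)+O\big(\sqrt{h(x)}\big)\sim\Phi(x).\quad\qed
\end{equation}

\subsection{Proof of Lemma 9}
Since $0.00324/(1-0.0961)<0.0036$, we can fix $\eta\in(0,1/30]$ such that
\begin{equation}
\sum_{l=4}^{\infty}\big(0.00324\times0.0961^{\,l-4}\big)^{1-4\eta}<0.0036.
\label{eta}
\end{equation}
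We first show that there are arbitrarily large $k$ for which
\begin{equation}
d_j\leq(1+\eta)d_k\qquad\mbox{whenever $|\log(r_j/r_k)|\leq7/d_k$}.
\label{select}
\end{equation}
The argument is the point selection known as Hofer's lemma, which is related
to Zalcman's rescaling method \cite{Z}. Start from any index. Whenever
(\ref{select}) fails at the current index $k$, pass to an index $j$ which
violates it. After $n$ steps the jump is at least $(1+\eta)^n$. So the total
displacement of $\log r_k$ is at most $7(1+\eta)/\eta$. A bounded interval
contains only finitely many of the points $\log r_k$, since $f$ is entire.
Hence the process stops, at an index satisfying (\ref{select}). By the bound on
the displacement, this index tends to infinity with the starting index.

Fix a large $k$ satisfying (\ref{select}), and write $d=d_k$, $D=(1+\eta)d$ and
$c_m=c^{(k)}_m$. From $|a_n|r^n\leq\mu(r)$ and (\ref{mu}), we have
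\begin{equation}
\frac{|a_n|r_k^n}{\mu(r_k)}
\leq\exp\left(-\int_{r_k}^r\big(n-\nu(t)\big)\frac{dt}{t}\right),
\qquad r>0.
\label{coef}
\end{equation}
To estimate the first sum in (\ref{tails}), we take $n=\nu_k+ld$ with $l\geq4$.
Then the left side of (\ref{coef}) is $|c_{1+l}|$.

Suppose first that $r_{k+4}\geq r_ke^{7/d}$, and take $r=r_ke^{7/d}$.
There are at most three jumps in $(r_k,r)$, each of size at most $D$.
So $n-\nu(t)\geq(l-3.1)d$ on this interval, and
\begin{equation}
\sum_{l\geq4}|c_{1+l}|\leq\frac{e^{-6.3}}{1-e^{-7}}<0.002.
\end{equation}

Suppose next that $r_{k+4}<r_ke^{7/d}$. Then $d_k,\ldots,d_{k+4}\leq D$. Put
\begin{equation}
\rho_j=\left(\frac{r_{k+j-1}}{r_{k+j}}\right)^{D},\qquad1\leq j\leq4.
\end{equation}
On $|z|=r_{k+1}$ the terms $T_k$ and $T_{k+1}$ are both maximal. By
(\ref{ratio}), the moduli of $T_{k-1}$ and $T_{k+2}$ there are at least
$\rho_1\mu(r_{k+1})$ and $\rho_2\mu(r_{k+1})$. Hence (\ref{Parseval}) and the
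assumption of the lemma give the first of the inequalities
\begin{equation}
\rho_1^2+\rho_2^2\leq0.62,\qquad\rho_3^2+\rho_4^2\leq0.62.
\label{pairs}
\end{equation}
The second follows in the same way on $|z|=r_{k+3}$. By the weighted
inequality of arithmetic and geometric means,
\begin{align}
\rho_1^4\rho_2^3\rho_3^2\rho_4
&\leq\left(\frac47\right)^{2}\left(\frac37\right)^{3/2}
\frac23\left(\frac13\right)^{1/2}0.62^5<0.00324,
\label{am1}\\
\rho_1\rho_2\rho_3\rho_4&\leq0.31^2=0.0961.
\label{am2}
\end{align}
For $r_{k+j-1}<t<r_{k+j}$ with $1\leq j\leq4$, we have
\begin{equation}
n-\nu(t)\geq ld-(j-1)D\geq(l-j+1-l\eta)D\geq(1-4\eta)(l-j+1)D,
\end{equation}
where the last step uses $l\leq4(l-3)\leq4(l-j+1)$. Taking $r=r_{k+4}$ in
(\ref{coef}), we obtain
\begin{equation}
|c_{1+l}|\leq
\Big(\rho_1^4\rho_2^3\rho_3^2\rho_4\,
(\rho_1\rho_2\rho_3\rho_4)^{l-4}\Big)^{1-4\eta}.
\end{equation}
The first inequality in (\ref{tails}) now follows from (\ref{am1}),
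(\ref{am2}) and (\ref{eta}).

For the second sum we take $n=\nu_{k-1}-ld$ with $l\geq4$, so that the left
side of (\ref{coef}) is $|c_{-l}|$, and we move inwards. If
$r_{k-4}\leq r_ke^{-7/d}$, take $r=r_ke^{-7/d}$. Then
$\nu(t)-n\geq(l-3.1)d$ on $(r,r_k)$, and the sum is less than $0.002$.
Otherwise take $r=r_{k-4}$ and $\rho_j=(r_{k-j}/r_{k-j+1})^D$. Now
(\ref{pairs}) follows from (\ref{Parseval}) on the circles $|z|=r_{k-1}$ and
$|z|=r_{k-3}$, and $\nu(t)-n\geq ld-(j-1)D$ for $r_{k-j}<t<r_{k-j+1}$.
The same estimates give the second inequality in (\ref{tails}). \qed

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Proof of (\ref{block})}
The maximum term $\mu(\rho,p)$ equals $1$ for $\rho\leq1/\kappa$, equals
$\kappa\rho$ for $1/\kappa\leq\rho\leq\kappa$, and equals $\rho^2$ for
$\rho\geq\kappa$. Apply the maximum principle to $p(\zeta)$, $p(\zeta)/\zeta$
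and $p(\zeta)/\zeta^2$ in the corresponding three regions of the Riemann
sphere. It shows that $M(\rho,p)/\mu(\rho,p)$ attains its maximum at
$\rho=1/\kappa$ or at $\rho=\kappa$. These two values are equal, because
$\zeta^2p(-1/\zeta)=-p(\zeta)$.

Put $s=\kappa^{-2}=(\sqrt{33}-1)/16$. Then
\begin{equation}
|p(e^{i\theta}/\kappa)|^2=|1+e^{i\theta}-se^{2i\theta}|^2
=1+(1+s)^2+2(1-s)\cos\theta-4s\cos^2\theta.
\end{equation}
The right side is largest when $\cos\theta=(1-s)/(4s)$, and this number lies in
$(0,1)$ since $1/5<s<1$. Therefore
\begin{equation}
M(1/\kappa,p)^2=(1+s)^2\left(1+\frac1{4s}\right)
=\left(\frac{15+\sqrt{33}}{16}\right)^2\frac{9+\sqrt{33}}{8}
=\frac{207+33\sqrt{33}}{128}.
\end{equation}
As $\mu(1/\kappa,p)=1$, this proves (\ref{block}) with the constant
(\ref{C0}). \qed

\end{document}
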